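\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\even}{\mathcal{E}}
\newcommand{\e}{\varepsilon}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title{The affine covering number of $\mathcal{A}_g$ for $g \le 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least number of affine open subsets covering the moduli space $\mathcal{A}_4$ of principally polarized abelian fourfolds is seven. More generally, for $g \le 4$ the least number for $\mathcal{A}_g$ is $g(g-1)/2+1$, over the integers and over every field.
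\end{abstract}

\maketitle

\section{Introduction}

The number of affine open subsets needed to cover a variety bounds both its cohomological dimension and the dimension of its complete subvarieties (see \cite{RV}). For the moduli space of smooth curves of genus $g$, Eduard Looijenga conjectured that $g-1$ subsets suffice. Claudio Fontanari and Stefano Pascolutti \cite{FP} proved this over $\C$ for $g \le 5$. The corresponding problem for the moduli space $\A_g$ of principally polarized abelian varieties was studied by Anant Atyam \cite{At}. He showed that at least $g(g-1)/2+1$ subsets are needed, and he constructed a stratification of $\A_4\otimes\C$ with seven affine layers. Such a stratification does not in general yield a covering with the same number of open sets.

Jan Hendrik Bruinier and Martin Raum \cite{BR} later met the problem in their work on the convergence of formal Fourier--Jacobi series. They needed a covering by fewer than $\dim \A_g$ affine open sets, and they found one over $\C$ for $2 \le g \le 4$. In particular, nine open sets suffice in genus four. For arbitrary $g\ge 2$, Haocheng Fan \cite{Fan} has since bounded the cohomological dimension by $\dim \A_g - 2$. The lower bound $g(g-1)/2+1$ is known to be attained over $\C$ for $g \le 3$ (see \cite[\S 4.1]{BR}), and over $\Z$ for $g \le 2$ (see \cite{Ig79}). To our knowledge, the exact number has not been determined in any other case.

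We determine it in genus three and four, in all characteristics.

\begin{Theorem}\label{main}
Let $1 \le g \le 4$ and $c = g(g-1)/2$.
\begin{enumerate}
\item There are $c+1$ Siegel cusp forms of genus $g$ and level one, with integer Fourier coefficients, which have no common zero on $\A_g$ in any characteristic. Their non-vanishing loci form an affine open covering of $\A_g$ over $\Z$.
\item Let $k$ be a field and let $Y \to \A_g \otimes k$ be a finite surjective morphism. Then $Y$ is a union of $c+1$ affine open subsets, and of no fewer.
\end{enumerate}
\end{Theorem}

Part (2) applies to $\A_g \otimes k$ itself and to its level covers. We do not settle the problem for $g \ge 5$.

The strata we use are the ones in \cite{At}. From \cite{FP} we take the method of cutting out such loci by symmetric functions of theta constants, after counting how many of these vanish. Two further steps are needed. Strata of equal dimension have to share a single modular form, which saves two open sets in genus four. The forms also have to be renormalized at each prime, since theta constants degenerate in characteristic $2$.

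\section{Notation and preliminaries}

Let $\A_g$ be the coarse moduli scheme over $\Z$ of principally polarized abelian varieties of dimension $g$. Let $R_g$ be the graded ring of Siegel modular forms for $\Sp_{2g}(\Z)$ with integer Fourier coefficients. By a \emph{form} we mean a homogeneous element of $R_g$ of positive weight. We use the following standard facts, for which we refer to \cite[Chapters IV and V]{FC}.

The minimal compactification $\A_g^* = \Proj R_g$ is normal, projective and flat over $\Z$, with irreducible fibres, and it contains $\A_g$ as an open subscheme. The boundary $\partial_g = \A_g^* \setminus \A_g$ is a union of copies of $\A_{g-1}, \dots, \A_0$. Hence it is the closure of its generic fibre, and all its fibres have dimension $g(g-1)/2$. Cusp forms are the forms vanishing on $\partial_g$. A power $L$ of the Hodge line bundle descends to an ample line bundle on $\A_g^*$, and the forms of sufficiently divisible weight are the sections of the powers of $L$. A form vanishes on the fibre over a prime $p$ only if $p$ divides all its Fourier coefficients. Finally, taking products extends to a finite morphism
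\begin{equation}\label{product}
\A_a^* \times \A_b^* \longrightarrow \A_{a+b}^*,
\end{equation}
under which the preimage of $\A_{a+b}$ is $\A_a \times \A_b$.

From now on $g \le 4$. Over an algebraically closed field, a principally polarized abelian variety is uniquely a product of indecomposable ones, and the indecomposable ones of dimension at most three are Jacobians of smooth curves \cite{OU}. We sort the indecomposable ones into the following types:
\begin{itemize}
\item[$E$:] elliptic curves;
\item[$H_h$:] Jacobians of hyperelliptic curves of genus $h = 2,3,4$;
\item[$Q_3$:] Jacobians of smooth plane quartics;
\item[$Q_4$:] Jacobians of canonical curves of genus four on a smooth quadric;
\item[$K_4$:] Jacobians of canonical curves of genus four on a quadric cone;
\item[$U_4$:] indecomposable fourfolds which are not Jacobians.
\end{itemize}
A \emph{stratum} of $\A_g$ is the set of points, of any characteristic, whose indecomposable factors have prescribed types. Thus $EH_3$ consists of the products of an elliptic curve and a hyperelliptic Jacobian of dimension three. The tables list all the strata. The number $d(S)$ is the dimension of the fibres of $S$ over $\Spec \Z$, and $n(S)$ is explained below.
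\[
\begin{array}{c|c|cc|cccc}
S & E & H_2 & E^2 & Q_3 & H_3 & EH_2 & E^3 \\ \hline
d(S) & 1 & 3 & 2 & 6 & 5 & 4 & 3 \\
n(S) & 3 & 10 & 9 & 36 & 35 & 30 & 27
\end{array}
\]
\[
\begin{array}{c|ccccccccc}
S & U_4 & Q_4 & K_4 & H_4 & EQ_3 & EH_3 & H_2^2 & E^2H_2 & E^4 \\ \hline
d(S) & 10 & 9 & 8 & 7 & 7 & 6 & 6 & 5 & 4 \\
n(S) & - & 136 & 135 & 126 & 108 & 105 & 100 & 90 & 81
\end{array}
\]
In genus $g$, the function $d$ takes exactly $g(g-1)/2+1$ values. We write $\overline{S}$ for the closure of $S$ in $\A_g^*$, with its reduced structure.

\begin{Lemma}\label{frontier}
Every stratum $S$ is open in $\overline{S}$. The set $\overline{S} \setminus S$ is contained in the union of $\partial_g$ and of the strata $S'$ with $d(S') < d(S)$. Its fibres over $\Spec \Z$ have dimension less than $d(S)$.
\end{Lemma}

\begin{proof}
The strata are constructible. For the first two assertions it is therefore enough to check that a point of $S$ specializes, inside $\A_g$, only to points of $S$ or of strata with smaller $d$. A product decomposition specializes factor by factor, so we may assume that $S$ is indecomposable. There is nothing to check for $E$, $H_2$, $Q_3$ and $U_4$.

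For the other types we use stable reduction. If the Jacobian of a smooth curve specializes to an abelian variety, then the curve specializes to a stable curve of compact type. The factors of the limit are the Jacobians of its components of positive genus. So the limit is never of type $U_4$, and it is indecomposable only if the stable curve is smooth. This settles $Q_4$. It also settles $K_4$, because type $Q_4$ is an open condition on smooth curves. If the general curve is hyperelliptic, its involution extends to the stable model and acts as $-1$ on the Jacobian of the limit. It therefore preserves each component of positive genus, and each such component is elliptic or hyperelliptic. This settles $H_3$ and $H_4$.

If $S$ is indecomposable, the last assertion follows from the inequality $d(S) > g(g-1)/2$. For a product it follows from the indecomposable case, because $\overline{S}$ is the image under \eqref{product} of the product of the closures of the factors.
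\end{proof}

For a characteristic $m = [\e, \delta]$ with $\e, \delta \in \{0,1\}^g$ and a period matrix $\tau$, put
\[
\theta_m(\tau) = \sum_{x \in \Z^g + \e/2} \exp\bigl(\pi i\,({}^t x\, \tau\, x + {}^t x\, \delta)\bigr).
\]
Let $\even_g$ be the set of the $2^{g-1}(2^g+1)$ characteristics with ${}^t\e\,\delta$ even, and let $O_g$ be the set of odd ones, for which $\theta_m = 0$. The group $\Sp_{2g}(\Z)$ acts on the characteristics by affine transformations of $\F_2^{2g}$, and in weight four it permutes the $\theta_m^8$ accordingly \cite{Ig72}. Hence the elementary symmetric functions
\[
\sigma_j = \sum_{I \subseteq \even_g,\ |I| = j}\ \prod_{m \in I} \theta_m^8
\]
are forms of weight $4j$.

\begin{Remark}\label{count}
At a complex point of a stratum $S \ne U_4$, exactly $n(S)$ theta constants are non-zero. Indeed, by Riemann's singularity theorem, the vanishing even theta constants of a Jacobian correspond to the effective even theta characteristics of the curve. There are none for $E$, $Q_3$ and $Q_4$. There is exactly one for $K_4$, cut out by the ruling of the cone. A hyperelliptic curve of genus $h$ has $\binom{2h+1}{h}$ non-zero theta constants \cite[Chapter IIIa]{Mu}. For a block diagonal period matrix each theta constant is a product of theta constants of the blocks, so the count is multiplicative.
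\end{Remark}

\begin{Lemma}\label{theta}
Let $S \ne U_4$ be a stratum. Over $\C$, the form $\sigma_{n(S)}$ has no zero on $S$, and it vanishes on $\overline{S} \setminus S$ and on $\partial_g$.
\end{Lemma}

\begin{proof}
By Remark \ref{count}, exactly one summand of $\sigma_{n(S)}$ is non-zero at a point of $S$. If $d(S') < d(S)$, the tables show that $n(S') < n(S)$, so every summand vanishes on $S'$. The Siegel operator kills each $\theta_m$ with $\e_g = 1$. There remain $2^{g-1}(2^{g-1}+1)$ even characteristics, that is, $2, 6, 20, 72$ for $g = 1,2,3,4$. This is less than $3^g \le n(S)$, so $\sigma_{n(S)}$ is a cusp form. We conclude by Lemma \ref{frontier}.
\end{proof}

For $U_4$ we use the Schottky form. Let $J$ be a rational multiple of
\[
16 \sum_{m \in \even_4} \theta_m^{16} - \Bigl(\sum_{m \in \even_4} \theta_m^8\Bigr)^2
\]
whose Fourier coefficients are coprime integers. Igusa proved that $J$ is a non-zero cusp form and that its zero set in $\A_4(\C)$ is the closure of the locus of Jacobians \cite{Ig81a}, \cite{Ig81b}.

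\begin{Lemma}\label{schottky}
The non-vanishing locus of $J$ in $\A_4^*$ is $U_4$.
\end{Lemma}

\begin{proof}
The zero set of $J$ has pure codimension one and contains no fibre, so it is the closure of its generic fibre. It contains $\partial_4$. The stack of stable curves of compact type is flat over $\Z$ and proper over $\A_4$, with image $\A_4 \setminus U_4$. Hence $\A_4 \setminus U_4$ is also the closure in $\A_4$ of its generic fibre, and the claim follows from Igusa's theorem.
\end{proof}

To pass from $\C$ to $\Z$ for the other strata, we need the following description of them.

\begin{Lemma}\label{stacks}
For every stratum $S \ne U_4$ there are a separated Deligne--Mumford stack $\cS$, with coarse space $M$, and a morphism $\cS \to S$ such that:
\begin{enumerate}
\item $\cS$ is smooth over $\Z$, with non-empty irreducible fibres;
\item $M \to S$ is finite, and bijective on geometric points;
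\item $M$ is affine.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose first that $S$ is indecomposable. For $E$ we take the stack of elliptic curves, whose coarse space is the $j$-line. For $Q_3$ and $Q_4$ we take the corresponding open substacks of $\M_3$ and $\M_4$. For $H_h$ we take the stack of smooth curves of genus $h$ with a double cover of a smooth conic (see \cite{LK}). For $K_4$ we take the stack of non-hyperelliptic curves of genus four together with a singular point of the quadric containing the canonical model. This quadric is geometrically integral, so such a point is unique and the quadric is a cone over a smooth conic. The curve is a smooth Cartier divisor on the cone, so it misses the vertex.

In these four cases a smooth surjective chart of $\cS$ is given by the equations of smooth curves of the following shapes:
\begin{align*}
Q_3 &: \text{ ternary quartics}, & H_h &: \ y^2 + a_{h+1}\, y = a_{2h+2}, \\
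Q_4 &: \text{ forms of bidegree } (3,3), & K_4 &: \ z^3 + a_2 z^2 + a_4 z + a_6 = 0.
\end{align*}
Here $a_i$ is a binary form of degree $i$. Each chart is the complement of a discriminant hypersurface in an affine space over $\Z$, and it meets every fibre. This proves (1). The morphism $M \to S$ is proper by the stable reduction argument of Lemma \ref{frontier}, and it is bijective on geometric points by Torelli's theorem. This proves (2).

Assertion (3) can be checked after localizing $\Z$ at each prime. We use two criteria. The first is Chevalley's theorem: a separated noetherian scheme with a finite surjection from an affine scheme is affine. The second applies when $\cS$ is the quotient of an affine scheme by a reductive group scheme, up to a finite group. Then $M$ is the spectrum of the ring of invariants \cite{Se}.

The second criterion applies to $Q_3$ and $Q_4$, with the groups $\PGL_3$ and $\PGL_2^2 \rtimes \Z/2$ acting on the projectivized charts. It applies to $K_4$ over $\Z[1/3]$, where we can make $a_2 = 0$ and are left with an action of $\GL_2$. Over $\Z[1/2]$, the curves of type $K_4$ are the branch curves of the del Pezzo surfaces of degree one. Marking such a surface as a blow-up of the plane gives a finite cover. It is the space of ordered $8$-tuples in $\PP^2$ in general position whose first four points are the standard frame (see \cite{De}). General position means that no three points are collinear, no six lie on a conic, and no cubic through all eight is singular at one of them. Each of these conditions is the non-vanishing of a determinant, so this space is affine.

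For $H_h$ over $\Z[1/2]$, ordering the branch points gives a finite surjection from the affine scheme $\M_{0,2h+2}$. It remains to treat $H_h$ over $\Z_{(2)}$. Let $W$ be the affine space of equations
\[
y^2 + a(x)\,y = b(x), \qquad \deg a \le h, \quad b \text{ monic of degree } 2h+1,
\]
and let $W^\circ \subset W$ be the complement of the discriminant. Let $G$ be the group of substitutions $x \mapsto x + r$, $y \mapsto y + u(x)$ with $\deg u \le h$. Give $x$ and $y$ the weights $2$ and $2h+1$, so that all the coordinates on $W$ and on $G$ have positive weight. The quotient $[W^\circ/(G \rtimes \Gm)]$ parametrizes hyperelliptic curves with a point fixed by the involution, and it is finite and surjective over $\cS$.

Let $W_0 \subset W$ be the subspace on which $b$ involves only the monomials $x^3, x^5, \dots, x^{2h+1}$. The action map $\mu \colon G \times W_0 \to W$ is a graded morphism between affine spaces of relative dimension $3h+2$. In characteristic $2$, suppose that the equation $(y+u)^2 = (x+r)^{2h+1}$ lies in $W_0$. The coefficient of $x$ gives $r = 0$, and then $u = 0$. So the fibre of $\mu$ over the origin in characteristic $2$ is one point. By the graded Nakayama lemma $\mu$ is finite over $\Z_{(2)}$, hence surjective. Thus $[(W_0 \cap W^\circ)/\Gm]$ is finite and surjective over $\cS$. Its coarse space is affine, and so $M$ is affine.

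Finally, for a decomposable stratum we take the product of the stacks of the factors, modulo the permutations of factors of the same type. Properties (1) and (3) are inherited. For $g \le 4$, two factors of equal dimension have the same type. So the preimage of $S$ under the iterated product map is the product of the strata of the factors. Property (2) then follows from the finiteness of \eqref{product} and the uniqueness of the decomposition.
\end{proof}

\section{The main result}

We begin with an explicit covering of $\A_4$ over $\C$. The subsets $O_1 \times O_3$ and $O_2 \times O_2$ of $\even_4$ have $28$ and $36$ elements. Let $\mathcal{B}_{28}$ and $\mathcal{B}_{36}$ be their orbits under $\Sp_8(\Z)$, and put
\[
P_{108} = \sum_{B \in \mathcal{B}_{28}}\ \prod_{m \in \even_4 \setminus B} \theta_m^8, \qquad
P_{100} = \sum_{B \in \mathcal{B}_{36}}\ \prod_{m \in \even_4 \setminus B} \theta_m^8.
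\]
These are cusp forms, by the count in the proof of Lemma \ref{theta}.

\begin{Proposition}\label{explicit}
The seven cusp forms
\[
J, \quad \sigma_{136}, \quad \sigma_{135}, \quad \sigma_{126}^{6} + P_{108}^{7}, \quad \sigma_{105}^{20} + P_{100}^{21}, \quad \sigma_{90}, \quad \sigma_{81}
\]
have no common zero on $\A_4(\C)$.
\end{Proposition}

\begin{proof}
We claim that these forms have no zero on the strata with $d = 10, 9, \dots, 4$, respectively. By Lemmas \ref{theta} and \ref{schottky}, only the two sums need an argument.

On $EQ_3$ the set of vanishing even theta constants belongs to $\mathcal{B}_{28}$. Hence $\sigma_{126} = 0$ there, while $P_{108}$ has exactly one non-zero summand. On $H_4$ we have $\sigma_{126} \ne 0$. The ten vanishing theta constants correspond to the classes $g^1_2 + w$, where $w$ is a Weierstrass point, and their differences span $\F_2^8$. The differences of a set $B \in \mathcal{B}_{28}$ span a subspace of dimension six. So no such $B$ contains all ten, and $P_{108} = 0$ on $H_4$.

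In the same way, $\sigma_{105} = 0$ and $P_{100} \ne 0$ on $H_2^2$, while $\sigma_{105} \ne 0$ on $EH_3$. To see that $P_{100} = 0$ on $EH_3$, it is enough to show that no member of $\mathcal{B}_{28}$ lies in a member of $\mathcal{B}_{36}$. The symplectic group is transitive on non-zero vectors. So each non-zero vector of $\F_2^6$ is the difference of $28 \cdot 27/63 = 12$ ordered pairs in $O_3$, and each non-zero vector of $\F_2^4$ is the difference of $2$ ordered pairs in $O_2$. Thus $O_1 \times O_3$ has $63$ non-zero differences occurring $12$ times each. In $O_2 \times O_2$ only $30$ non-zero differences occur $12$ times, and the others occur $4$ times. This rules out an inclusion.
\end{proof}

Over $\Z$ we give up explicit formulas. The proof has two ingredients. The first lets strata of equal dimension share a form. Adding equations in this way goes back to Schmitt and Vogel \cite{SV}.

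\begin{Proposition}\label{gluing}
Suppose that for every stratum $S$ of $\A_g$ there is a form $F_S$ such that
\begin{equation}\label{principal}
S = \overline{S} \cap \{F_S \ne 0\}.
\end{equation}
Then for every value of $d$ there is a cusp form which has no zero on any stratum $S$ with $d(S) = d$.
\end{Proposition}

\begin{proof}
Fix $S$ with $d(S) = d$. Let $Z$ be the union of $\partial_g$ and of the closures of the other strata with the same value of $d$. By Lemma \ref{frontier}, $Z$ does not meet $S$, so $F_S$ vanishes on $\overline{S} \cap Z$. Hence a power of $F_S$ lies in the sum of the homogeneous ideals of $\overline{S}$ and $Z$ in $R_g$. In other words, some form $G_S$ vanishes on $Z$ and agrees on $\overline{S}$ with a power of $F_S$. After taking powers we may assume that the $G_S$ have equal weight. The sum of the $G_S$ with $d(S) = d$ is a cusp form, and at each point of these strata exactly one summand is non-zero.
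\end{proof}

The second ingredient will produce the forms $F_S$. We shall find a suitable section on the normalization of $\overline{S}$ and then descend a power of it. This kind of descent is used by Keel \cite{Ke} in positive characteristic and by Witaszek \cite{Wi} in mixed characteristic. We prove the case that we need.

\begin{Lemma}\label{descent}
Let $Z$ be an integral scheme, flat and of finite type over $\Z$, with normalization $\nu \colon T \to Z$. Let $f$ be a section of a line bundle on $Z$, and let $N$ be a positive integer such that $t = \nu^* f/N$ is regular on $T$. Assume that $t$ takes the same value at any two geometric points of $T$ with the same image in $Z$. Then some positive power of $t$ is the pull-back of a section on $Z$.
\end{Lemma}

\begin{proof}
The question is local, so let $Z = \Spec A$ and let the line bundle be trivial. Put $B = A[t]$. Then $B$ is finite over $A$, and $B/A$ is killed by a power of $N$. Since $T \to \Spec B$ is surjective, the assumption says that $\Spec B \to \Spec A$ is injective on geometric points. It is therefore a finite universal homeomorphism.

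Let $p$ be a prime dividing $N$. A finite universal homeomorphism between schemes of finite type over $\F_p$ factors a power of the Frobenius morphism \cite[Proposition 6.6]{Ko}. So $t^{p^a} \in A + pB$ for some $a$. Taking $p$-th powers gives $t^{p^{a+b}} \in A + p^{b+1}B$ for all $b \ge 0$. Choose $b$ such that $N^b$ kills $B/A$. Since $A + p^{b+1}B$ is a ring, there is a single exponent $e>0$ with $t^e \in A + N^bB$ locally at every prime dividing $N$. As $A + N^b B = A$ and $A[1/N] = B[1/N]$, we get $t^e \in A$.
\end{proof}

\begin{Proposition}\label{cutting}
For every stratum $S$ of $\A_g$ there is a form $F_S$ satisfying \eqref{principal}.
\end{Proposition}

\begin{proof}
For $S = U_4$ this is Lemma \ref{schottky}. Otherwise let $\cS$ and $M$ be as in Lemma \ref{stacks}. Then $\overline{S}$ is integral and flat over $\Z$. Let $\nu \colon T \to \overline{S}$ be its normalization. The scheme $M$ is normal. The morphism $M \to S$ is finite and bijective on geometric points, hence birational, since the generic point has characteristic zero. Therefore $M = \nu^{-1}(S)$.

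The complement of a dense affine open subset in a separated normal noetherian scheme has pure codimension one. So every component of $T \setminus M$ is a divisor. A divisor of $T$ contained in a fibre over $\Spec \Z$ has dimension $d(S)$, and by Lemma \ref{frontier} it cannot lie in $T \setminus M$. It follows that the generic point of every component of $T \setminus M$ has characteristic zero.

Let $f$ be a power of $\sigma_{n(S)}$ which is a section of a power of $L$. By Lemma \ref{theta}, the divisor of $f$ on $\cS$ is supported in finitely many closed fibres. These fibres are reduced and irreducible, so this divisor is the divisor of a positive integer $N$. Then $t = \nu^*f/N$ is regular and nowhere zero on $\cS$, hence on $M$. At the generic points of $T \setminus M$ the integer $N$ is a unit, so $t$ is regular there, and it vanishes there by Lemma \ref{theta}. Since $T$ is normal, $t$ is regular on all of $T$, with zero set exactly $T \setminus M$.

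A geometric point of $S$ has only one preimage in $T$, and $t$ vanishes at all the preimages of a point of $\overline{S} \setminus S$. By Lemma \ref{descent}, a power of $t$ descends to a section on $\overline{S}$ whose non-vanishing locus is $S$. Since $L$ is ample, a further power extends to $\A_g^*$. This extension is the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $d$ takes $c+1$ values on the strata of $\A_g$. By Propositions \ref{gluing} and \ref{cutting}, there are cusp forms $f_0, \dots, f_c$ with no common zero on $\A_g$. Each set $\{f_i \ne 0\}$ is an affine open subset of $\Proj R_g$, and it lies in $\A_g$ because $f_i$ vanishes on $\partial_g$. This proves (1). The morphism $Y \to \A_g$ is affine, so the preimages of these sets give a covering of $Y$ by $c+1$ affine open subsets.

We recall why fewer cannot suffice. Suppose first that $k$ has characteristic $p > 0$. The locus of abelian varieties of $p$-rank zero in $\A_g \otimes k$ is complete \cite{Oo} and has dimension $c$ \cite{Kob}. Its preimage in $Y$ is a closed projective subscheme of dimension $c$. Hence some coherent sheaf on $Y$ has non-zero cohomology in degree $c$. By the \v{C}ech complex, $Y$ is not a union of $c$ affine open subsets.

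Now suppose that $k$ has characteristic zero and that $Y$ is a union of $c$ affine open subsets. The scheme $Y$, its finite surjection onto $\A_g \otimes k$ and this affine covering all spread out over a finitely generated subring of $k$. Reducing modulo a maximal ideal contradicts the previous paragraph.
\end{proof}

\begin{Corollary}
Let $1 \le g \le 4$ and $c = g(g-1)/2$.
\begin{enumerate}
\item The boundary of $\A_g^*$ is cut out set-theoretically by $c+1$ forms, and by no fewer. There is an affine morphism $\A_g \to \PP^c_{\Z}$.
\item For every commutative ring $R$, quasi-coherent sheaves on $\A_g \otimes R$ have no cohomology above degree $c$. Over every field of positive characteristic, the coherent cohomological dimension of $\A_g$ is exactly $c$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The common zero set of $f_0, \dots, f_c$ is $\partial_g$, and fewer equations would give a smaller affine covering. After raising the $f_i$ to a common weight, the morphism is $(f_0 : \dots : f_c)$. The vanishing in (2) follows from the \v{C}ech complex of the covering, and the non-vanishing in degree $c$ was shown in the proof of Theorem \ref{main}.
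\end{proof}

\end{document}
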